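\documentclass[10pt,twoside,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\K{{\mathbb K}}
\def\V{{\mathcal V}}
\def\MR{{M_{\R}}}
\def\NR{{N_{\R}}}
\newcommand{\pro}[2]{\langle #1, #2 \rangle}

\begin{document}

\title[Quadratic Gr\"obner bases for smooth polytopes]
{Quadratic Gr\"obner bases for smooth unimodular polytopes\\ without small simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is an open problem whether the toric ideal of every smooth lattice polytope has a quadratic Gr\"obner basis.
We prove that it does, in any dimension, if the facet normals or the edge directions form a unimodular system and
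every face that is an $m$-simplex has edges of length at least $m+1$. In the absence of triangular faces it thus
suffices that all edges have length at least two. In particular, the Gr\"obner version of White's conjecture,
which fails in general, holds for every integral generalized permutohedron after adding twice the standard
permutohedron. The term order is explicit, and the result extends to multi-section rings.
The problem for arbitrary smooth polytopes is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

B\o gvad conjectured that the toric ideal of a smooth polytope is generated by quadrics. A stronger form of the
problem asks for a quadratic Gr\"obner basis, or even for a regular unimodular flag triangulation; see
\cite{Stu97}, and \cite{HH26} for the present state. We solve the Gr\"obner basis problem under two additional
hypotheses, neither of which involves the dimension of the polytope. This falls short of the general conjecture.
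The result is Theorem \ref{main}, and Corollary \ref{alggeo} translates it into toric geometry.

\subsection{Smooth polytopes}
Let $M \cong \Z^d$ be a lattice with dual lattice $N$, and let $P \subseteq \MR$ be a $d$-dimensional lattice
polytope. We write $\Sigma$ for its inner normal fan and $\V \subseteq N$ for the set of primitive ray generators,
and we identify a cone of $\Sigma$ with its set of generators. The polytope is \emph{smooth} if each maximal cone
is a basis of $N$. Then every face is smooth in its own affine lattice. A face that is an $m$-simplex is a multiple
of a unimodular simplex, so all its edges have the same lattice length.

\begin{definition}
A smooth polytope has \emph{no small simplices} if, for every $m \geq 1$, each face that is an $m$-simplex has
edges of length at least $m+1$.
\end{definition}

By Proposition \ref{part1}, this holds if and only if every face has a lattice point in its relative interior.

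\subsection{Toric ideals}
Fix a field $\K$ and lattice polytopes $P_1, \ldots, P_r \subseteq \MR$. Consider the polynomial ring with one
variable $T_{i,x}$ for each $i$ and each $x \in P_i \cap M$. The \emph{toric ideal} $I(P_1,\ldots,P_r)$ is the
kernel of the homomorphism
\[
\K[T_{i,x}] \longrightarrow \K[M][z_1,\ldots,z_r], \qquad T_{i,x} \longmapsto \chi^x z_i .
\]
For $r=1$ this is the toric ideal of $P_1$. In general it is the toric ideal of the Cayley sum of the $P_i$.

\subsection{Unimodular systems}
We call $P$ \emph{facet unimodular} if any $d$ linearly independent primitive facet normals form a basis of $N$,
and \emph{edge unimodular} if any $d$ linearly independent primitive edge directions form a basis of $M$.
Flow polytopes and transportation polytopes are facet unimodular. Integral generalized permutohedra, that is,
lattice polytopes in $\R^n$ whose edges are parallel to vectors $e_i-e_j$, are edge unimodular. Up to translation
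they are the base polytopes of discrete polymatroids, see \cite{Pos09}. One condition covers both classes
(Lemma \ref{classes}).

\begin{definition}
The fan $\Sigma$ is \emph{pairwise unimodular} if for any two cones $\sigma,\tau \in \Sigma$ such that
$\sigma \cup \tau$ spans $\NR$, the set $\sigma \cup \tau$ generates $N$.
\end{definition}

\subsection{Earlier results}
For any lattice $d$-polytope $P$ the toric ring of $cP$ is Koszul once $c \geq d$ \cite{BGT97}. High Veronese
subrings of a standard graded algebra over an infinite field have quadratic initial ideals after a change of
coordinates \cite{ERT94}. Regular unimodular flag triangulations, which give quadratic Gr\"obner bases in the given
coordinates, are known for several families. These include alcoved polytopes (see \cite{HPPS21}), smooth
$3 \times 3$ transportation polytopes \cite{HP09}, smooth combinatorial products of simplices \cite{CLL26}, and
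unimodular zonotopes \cite{Zon26}. Smooth reflexive polytopes of low dimension have been examined by computer
\cite{Ref26}.

Unimodularity by itself is not enough. The toric ideal of the Birkhoff polytope $B_3$, which is facet unimodular,
is generated by a cubic. Herzog and Hibi \cite{HH02} asked whether the toric ideal of every discrete polymatroid has
a quadratic Gr\"obner basis. This is the Gr\"obner version of White's conjecture, and the Fano matroid is a
counterexample \cite{BCL26,DFMR26}. Neither of these two polytopes is smooth.

\subsection{The main theorem}

\begin{theorem}
\label{main}
Let $P_1, \ldots, P_r \subseteq \MR$ be smooth polytopes without small simplices that have the same normal fan
$\Sigma$, and let $\Sigma$ be pairwise unimodular. Then:
\begin{enumerate}
\item Every lattice point of a sum $P_{i_1} + \cdots + P_{i_t}$ is a sum of lattice points of
$P_{i_1}, \ldots, P_{i_t}$.
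\item The ideal $I(P_1,\ldots,P_r)$ has a Gr\"obner basis of quadratic binomials for a reverse lexicographic order.
\end{enumerate}
\end{theorem}

The content lies in (2). Part (1) is needed along the way, and for the two classes above it follows from classical
integrality theorems. The initial ideal in (2) need not be squarefree, so we do not obtain a flag unimodular
triangulation.

Every simplex of dimension at least two has a triangular face. This gives the following consequence.

\begin{corollary}
\label{dilate}
Let $P$ be a smooth polytope that is facet unimodular or edge unimodular.
\begin{enumerate}
\item If no $2$-face of $P$ is a triangle and no edge has length one, then $I(P)$ has a quadratic Gr\"obner basis.
\item If $s$ is the largest dimension of a simplex face of $P$, then $I(cP)$ has a quadratic Gr\"obner basis for
all integers $c \geq s+1$. Without triangular faces, $c \geq 2$ suffices.
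\end{enumerate}
\end{corollary}

Next let $f$ be an integer-valued submodular function on the subsets of $[n]$, with $f(\emptyset)=0$. For distinct
$i,j \notin S$ put
\[
\delta_f(S;i,j) := f(S \cup \{i\}) + f(S \cup \{j\}) - f(S \cup \{i,j\}) - f(S).
\]
If all these numbers are positive, then they are the edge lengths of the base polytope $B(f)$, and the normal fan
is the braid fan. So $B(f)$ is smooth, and its $2$-faces are quadrilaterals and hexagons. For the standard
permutohedron $\Pi_n = \sum_{i<j}[e_i,e_j]$ all the numbers equal one. They are additive under Minkowski sums, so
Corollary \ref{dilate}(1) yields:

\begin{corollary}
If $\delta_f \geq 2$ throughout, then $I(B(f))$ has a quadratic Gr\"obner basis. In particular, this holds for
$I(Q+2\Pi_n)$, where $Q \subseteq \R^n$ is any integral generalized permutohedron.
\end{corollary}

\subsection{Algebro-geometric interpretation}
Smooth polytopes with normal fan $\Sigma$ correspond to ample invariant divisors on the smooth toric variety
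$X_\Sigma$, see \cite{CLS11}. Simplex faces correspond to invariant subvarieties isomorphic to projective spaces,
and edge lengths are degrees on invariant curves.

\begin{corollary}
\label{alggeo}
Let $X$ be a smooth projective toric variety with pairwise unimodular fan, and let $L_1, \ldots, L_r$ be ample line
bundles. Assume that each $L_i$ has degree at least $m+1$ on the lines of every invariant $\P^m \subseteq X$. Then
\[
\bigoplus_{a \in \Z_{\geq 0}^r} H^0\big(X, L_1^{a_1} \otimes \cdots \otimes L_r^{a_r}\big)
\]
is generated by the monomial sections of the $L_i$, and their relations have a quadratic Gr\"obner basis.
In particular, this ring is Koszul.
\end{corollary}

For example, this applies to the squares of arbitrary ample line bundles on the permutohedral variety.

\subsection{Organization of this paper}
Section 2 collects facts on faces, intersections of polytopes, extremal rays and standard monomials. Section 3
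defines the term order and describes the proof, whose three parts occupy Sections 4--6.

The tools are classical: the integrality of intersections, which goes back to Edmonds \cite{Edm70} and was developed
for unimodular systems by Danilov and Koshevoy \cite{DK04}; Reid's description of toric extremal rays \cite{Rei83};
and the interpretation of reverse lexicographic orders as pulling \cite{Stu96}. What we add is a choice of order for
which the second factor of a standard monomial has the same tangent cone as the sum of all factors after the first.

\section{Preliminary results}

Throughout, $\Sigma$ is the normal fan of a smooth $d$-polytope in $\MR$.

\subsection{Faces and tight normals}
Let $R$ be a lattice polytope with normal fan $\Sigma$. For $v \in \V$ and $x \in \MR$ we put
\[
s_v^R(x) := \pro{v}{x} - \min_{p \in R} \pro{v}{p}.
\]
Then $R$ is the set on which all $s_v^R$ are nonnegative. For $x \in R$ let
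\[
\sigma_R(x) := \{v \in \V : s_v^R(x) = 0\}.
\]
This is a cone of $\Sigma$. If $R_\sigma$ denotes the face of $R$ belonging to a cone $\sigma$, then
$\sigma_R(x) = \sigma$ says that $x$ lies in the relative interior of $R_\sigma$.

If $R'$ also has normal fan $\Sigma$, then so does $R+R'$. Moreover, $(R+R')_\sigma = R_\sigma + R'_\sigma$ and
$s_v^{R+R'}(x+x') = s_v^R(x) + s_v^{R'}(x')$. Hence
\begin{equation}
\label{meet}
\sigma_{R+R'}(x+x') = \sigma_R(x) \cap \sigma_{R'}(x') \qquad \text{for } x \in R,\ x' \in R'.
\end{equation}
We drop the subscript when the polytope is clear.

\subsection{Intersections}

\begin{lemma}
\label{classes}
If a smooth polytope is facet unimodular or edge unimodular, then its normal fan is pairwise unimodular.
\end{lemma}

\begin{proof}
Suppose that $\sigma \cup \tau$ spans $\NR$. In the facet unimodular case this set contains a basis of $N$.

In the edge unimodular case put $U := \sigma^\perp$ and $U' := \tau^\perp$, so that $U \cap U' = 0$. Both are
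direction spaces of faces, so both have bases consisting of primitive edge directions. The union of these bases
extends to $d$ linearly independent primitive edge directions, and thus to a basis of $M$. Therefore
\[
M \cap (U+U') = (M \cap U) \oplus (M \cap U').
\]
Let $x \in \MR$ pair integrally with $\sigma \cup \tau$. Each of $\sigma$ and $\tau$ is part of a basis of $N$, so
$x = a+u = a'+u'$ with $a,a' \in M$, $u \in U$ and $u' \in U'$. Then $u-u' \in M \cap (U+U')$, which forces
$u \in M$ and $x \in M$. So the lattice generated by $\sigma \cup \tau$ has dual $M$, and it equals $N$.
\end{proof}

\begin{definition}
A lattice polytope in $\MR$, of any dimension, is \emph{compatible} with $\Sigma$ if the direction space of each of
its nonempty faces is $\sigma^\perp$ for some $\sigma \in \Sigma$.
\end{definition}

Polytopes with normal fan $\Sigma$ are compatible with $\Sigma$. The next lemma is a form of the integrality
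theorems of \cite{Edm70,DK04}.

\begin{lemma}
\label{integral}
Let $\Sigma$ be pairwise unimodular, let $R$ and $R'$ be compatible with $\Sigma$, and let $y \in M$. Then every
vertex of $R \cap (y-R')$ lies in $M$.
\end{lemma}

\begin{proof}
Let $x$ be a vertex. Let $E$ and $E'$ be the smallest faces of $R$ and $R'$ containing $x$ and $y-x$, with direction
spaces $\sigma^\perp$ and $\tau^\perp$. A nonzero vector in $\sigma^\perp \cap \tau^\perp$ would allow us to move $x$
in two opposite directions inside $R \cap (y-R')$. So there is none, and $\sigma \cup \tau$ spans $\NR$. By
assumption it generates $N$.

Each $v \in \sigma$ is constant on $E$, which contains a lattice point, so $\pro{v}{x} \in \Z$. Likewise
$\pro{v}{y-x} \in \Z$, and hence $\pro{v}{x} \in \Z$, for $v \in \tau$. Thus $x \in M$.
\end{proof}

\subsection{Extremal rays}
On a smooth projective toric variety, a curve class $\gamma$ is identified with the linear relation
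$\sum_v (D_v \cdot \gamma)\, v = 0$ among the ray generators, where $D_v$ is the invariant prime divisor of $v$.
We quote the following from \cite[Theorem 2.4]{Rei83}; see also \cite[Theorem 1.5]{Cas03}.

\begin{theorem}[Reid]
\label{reid}
Every extremal ray of the Mori cone of a smooth projective toric variety is spanned by the class of a relation
\[
p_0 + \cdots + p_m = a_1 q_1 + \cdots + a_k q_k
\]
among distinct ray generators, where $m \geq 1$, $k \geq 0$ and the $a_j$ are positive integers, with the following
properties. The set $A = \{p_0, \ldots, p_m\}$ is not a cone, and $B = \{q_1, \ldots, q_k\}$ is a cone. If $Z$ is
disjoint from $A \cup B$ and $B \cup Z$ is a cone, then $(A \setminus \{p_i\}) \cup B \cup Z$ is a cone for
every $i$.
\end{theorem}

\subsection{Standard monomials}
The \emph{fiber} of a monomial $T_{i_1,x_1} \cdots T_{i_t,x_t}$ is the set of monomials with the same multiset of
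indices $\{i_1, \ldots, i_t\}$ and the same sum $x_1 + \cdots + x_t$. The toric ideal is spanned by the differences
of monomials in a common fiber. Given a term order, a monomial lies outside the initial ideal exactly when it is the
smallest element of its fiber. It is then called \emph{standard}, see \cite[Chapters 4 and 5]{Stu96}.

Every variable is standard. So the reduced Gr\"obner basis consists of quadratic binomials as soon as every monomial
whose divisors of degree two are all standard is itself standard.

\section{Outline of the proof of the main theorem}

\textit{From now on $P_1, \ldots, P_r$ and $\Sigma$ satisfy the assumptions of Theorem \ref{main}.}
\medskip

Choose a linear function $w \colon \MR \to \R$ that is injective on each of the finite sets $P_i \cap M$. We order
the variables by comparing triples lexicographically:
\begin{equation}
\label{order}
T_{i,x} \prec T_{j,x'} \quad :\Longleftrightarrow \quad
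\big(i,\, |\sigma_{P_i}(x)|,\, w(x)\big) <_{\rm lex} \big(j,\, |\sigma_{P_j}(x')|,\, w(x')\big).
\end{equation}
Thus within each polytope the interior lattice points come first, then the relative interior points of facets, and
so on.

We use the graded reverse lexicographic order in which the first variable is the smallest. We always list the
factors of a monomial in weakly increasing order, so that it makes sense to speak of the \emph{first factor}. Two
monomials of equal degree then compare as their lists do lexicographically.

In Part I we show that the interior lattice points of each face are the lattice points of a compatible polytope with
good additive behavior. In Part II we deduce that the first factor of a standard monomial has the same tight normals
as the sum of all its factors. Part III applies this to a monomial with its first factor removed. It follows that any
improvement of the first factor can be detected using the second factor alone, first over the reals and then, by
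Lemma \ref{integral}, over the integers.

Theorem \ref{main}(1) is contained in Proposition \ref{part2}, and Theorem \ref{main}(2) follows from Proposition
\ref{part3} and Subsection 2.4.

\section{Part I: The interior of a face}

Let $F = (P_i)_\sigma$ be a face. Its facets correspond to the $v \in \V \setminus \sigma$ for which
$\sigma \cup \{v\}$ is a cone. By smoothness, these $v$ restrict to primitive functionals on $M \cap \sigma^\perp$.
Define
\[
F^\circ := \{x \in F : s_v^{P_i}(x) \geq 1 \text{ for all these } v\}.
\]
If $F$ is a vertex, then $F^\circ = F$. In all cases the lattice points of $F^\circ$ are the lattice points in the
relative interior of $F$.

\begin{prop}
\label{part1}
The set $F^\circ$ is a nonempty lattice polytope compatible with $\Sigma$. If $Q$ is a lattice polytope with normal
fan $\Sigma$, then every lattice point in the relative interior of $F + Q_\sigma$ lies in $F^\circ + Q_\sigma$.
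\end{prop}

\begin{proof}
We may assume $\dim F \geq 1$. After lattice translations, $F$ and $Q_\sigma$ are full-dimensional smooth polytopes
for the lattice $M \cap \sigma^\perp$, with the same normal fan. They define ample invariant divisors $L$ and $L'$ on
a smooth toric variety $Y$. With $K_Y = -\sum_v D_v$, the polytope of $K_Y+L$ is $F^\circ$.

\medskip
\textbf{Claim:} $K_Y + L$ is nef.

\begin{proof}[Proof of Claim]
Let $\gamma$ be the class of a relation as in Theorem \ref{reid}, applied to $Y$. Extend the cone
$\{p_1, \ldots, p_m\} \cup B$ to a maximal cone by adding a set $Z$. Then $p_0 \notin Z$, since $A$ is not a cone.
Put $\tau := B \cup Z$. The $m+1$ sets $(A \setminus \{p_j\}) \cup \tau$ are maximal cones.

Modulo the span of $\tau$, the vectors $p_1, \ldots, p_m$ form a lattice basis, and $p_0 = -p_1 - \cdots - p_m$. So
the images of these maximal cones form the complete fan of $\P^m$, and the face of $F$ belonging to $\tau$ is an
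$m$-simplex. The relation across the wall between any two of these cones is the relation of $\gamma$. Hence the edges
of this simplex have length $L \cdot \gamma$.

The simplex is a face of $P_i$, so $L \cdot \gamma \geq m+1$. On the other hand,
\[
-K_Y \cdot \gamma = m+1 - \sum_j a_j \leq m+1.
\]
Thus $K_Y+L$ is nonnegative on every extremal ray.
\end{proof}

A nef divisor on $Y$ is basepoint free. Its polytope is a nonempty lattice polytope, whose support function is linear
on each cone of the fan of $Y$. Moreover, the polytope of a sum of nef divisors is the Minkowski sum of their
polytopes; see \cite[Sections 6.1--6.3]{CLS11}.

So $F^\circ$ is a nonempty lattice polytope. The normal cone of any face of $F^\circ$ is a finite union of normal
cones of faces of $F$, and it therefore has the same linear span as one of them. Hence each face of $F^\circ$ has the
same direction space as some face of $F$. This proves compatibility.

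Finally, a lattice point in the relative interior of $F+Q_\sigma$ has lattice distance at least one from each facet.
It thus lies in the polytope of $(K_Y+L)+L'$, which is $F^\circ + Q_\sigma$.
\end{proof}

This proof does not use pairwise unimodularity. Conversely, an $m$-simplex face with an interior lattice point has
edges of length at least $m+1$. This gives the equivalence stated in Subsection 1.1.

\section{Part II: The first factor of a standard monomial}

\begin{prop}
\label{part2}
Let $t \geq 1$, and let $y$ be a lattice point of $P_{i_1} + \cdots + P_{i_t}$.
\begin{enumerate}
\item There are $x_j \in P_{i_j} \cap M$ with $y = x_1 + \cdots + x_t$ and $\sigma(x_1) = \sigma(y)$.
\item If $T_{i_1,x_1} \cdots T_{i_t,x_t}$ is a standard monomial with sum $y$ and first factor $T_{i_1,x_1}$, then
$\sigma(x_1) = \sigma(y)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We use induction on $t$, the case $t=1$ being trivial. Put
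\[
\sigma := \sigma(y), \qquad F := (P_{i_1})_\sigma, \qquad Q := P_{i_2} + \cdots + P_{i_t}.
\]
The point $y$ lies in the relative interior of $F + Q_\sigma$. By Proposition \ref{part1}, the polytope
$F^\circ \cap (y-Q)$ is nonempty. By Lemma \ref{integral}, it has a vertex $x_1 \in M$. Then $\sigma(x_1) = \sigma$
because $x_1 \in F^\circ$, and $y-x_1 \in Q \cap M$ decomposes by induction.

(2) By (1), the fiber contains a monomial with a factor $T_{i_1,x}$ such that $\sigma(x) = \sigma(y)$. The standard
monomial is the smallest in its fiber, so $T_{i_1,x_1} \preceq T_{i_1,x}$. By (\ref{order}) we get
$|\sigma(x_1)| \leq |\sigma(y)|$. Since $\sigma(y) \subseteq \sigma(x_1)$ by (\ref{meet}), equality holds.
\end{proof}

\section{Part III: From pairs to arbitrary monomials}

\begin{prop}
\label{part3}
A monomial is standard if all its divisors of degree two are standard.
\end{prop}

\begin{proof}
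Let $\mu = T_{i_1,x_1} \cdots T_{i_t,x_t}$ be such a monomial, with its factors in weakly increasing order. We use
induction on $t$ and may assume $t \geq 3$. Put
\[
Q := P_{i_2} + \cdots + P_{i_t}, \qquad z := x_2 + \cdots + x_t \in Q, \qquad y := x_1 + z.
\]
By induction $\mu' := \mu / T_{i_1,x_1}$ is standard. Its first factor is $T_{i_2,x_2}$, so Proposition
\ref{part2}(2) gives
\begin{equation}
\label{key}
\sigma(x_2) = \sigma(z).
\end{equation}

\medskip
\textbf{Claim 1:} $\sigma(x_1) = \sigma(y)$.

\begin{proof}[Proof of Claim 1]
The monomial $T_{i_1,x_1} T_{i_2,x_2}$ is standard. Using Proposition \ref{part2}(2), (\ref{meet}) and (\ref{key}),
we obtain
\[
\sigma(x_1) = \sigma(x_1+x_2) = \sigma(x_1) \cap \sigma(x_2) = \sigma(x_1) \cap \sigma(z) = \sigma(y). \qedhere
\]
\end{proof}

Let $\mu^*$ be the standard monomial in the fiber of $\mu$. It has the same indices as $\mu$, so its first factor is
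of the form $T_{i_1,x^*}$. Moreover, $y - x^* \in Q$.

\medskip
\textbf{Claim 2:} $x^* = x_1$.

\begin{proof}[Proof of Claim 2]
Suppose that $x^* \neq x_1$. Then $T_{i_1,x^*} \prec T_{i_1,x_1}$, since $\mu^*$ is the smallest monomial of the
fiber. By Proposition \ref{part2}(2) and Claim 1, we have $\sigma(x^*) = \sigma(y) = \sigma(x_1)$. So both points lie
in $F^\circ$, where $F := (P_{i_1})_{\sigma(y)}$, and (\ref{order}) shows that $w(x^*) < w(x_1)$.

Put $u := x^* - x_1$. Then $z - u = y - x^* \in Q$, so $\pro{v}{u} \leq 0$ for all $v \in \sigma(z)$. By (\ref{key}),
these $v$ are exactly the normals of the facets of $P_{i_2}$ through $x_2$. All other facet inequalities are strict
at $x_2$. Therefore
\[
x_2 - \varepsilon u \in P_{i_2} \qquad \text{for all small } \varepsilon > 0.
\]
By convexity we also have $x_1 + \varepsilon u \in F^\circ$. Thus the polytope
\[
R := F^\circ \cap (x_1 + x_2 - P_{i_2})
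\]
contains the point $x_1 + \varepsilon u$, on which $w$ is smaller than $w(x_1)$. Hence $R$ has a vertex $x'$ with
$w(x') < w(x_1)$.

By Proposition \ref{part1} and Lemma \ref{integral}, $x'$ is a lattice point. So $x'' := x_1 + x_2 - x'$ is a lattice
point of $P_{i_2}$. Since $x' \in F^\circ$, we have $\sigma(x') = \sigma(x_1)$, and therefore
$T_{i_1,x'} \prec T_{i_1,x_1}$. Consequently $T_{i_1,x'} T_{i_2,x''}$ is smaller than $T_{i_1,x_1} T_{i_2,x_2}$ and
lies in the same fiber. This contradicts the assumption on $\mu$.
\end{proof}

By Claim 2, the monomial $\mu^*/T_{i_1,x_1}$ lies in the fiber of the standard monomial $\mu'$, so it is not smaller
than $\mu'$. Multiplying by $T_{i_1,x_1}$ shows that $\mu^*$ is not smaller than $\mu$. Hence $\mu = \mu^*$ is
standard. This proves the proposition and completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
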